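\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\T}{\mathcal T}
\newcommand{\cut}{\backslash}
\DeclareMathOperator{\PM}{pm}

\begin{document}

\title[Tight contact structures on $\Sigma_g\times I$]{Tight contact structures on $\Sigma_g\times I$, Catalan numbers and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tight contact structures on a closed surface of genus at least two times an interval, for a class of boundary conditions that contains every pair of equal or disjoint dividing sets. When such structures exist, their number is a product of Catalan numbers times the number of perfect matchings of a bipartite graph, and all of them are universally tight. In particular, Cofer's theorem that a separating dividing curve admits exactly one non-product structure holds in every genus.
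\end{abstract}

\maketitle

\section{Introduction}

A (positive, cooriented) \emph{contact structure} on an oriented 3-manifold is a plane field $\xi=\ker\lambda$ with $\lambda\wedge d\lambda>0$. It is \emph{overtwisted} if some embedded disk is tangent to $\xi$ along its boundary, and \emph{tight} otherwise. It is \emph{universally tight} if its pull-back to the universal cover is tight.

Tight structures are usually classified by cutting along convex surfaces, so one needs to know what can lie between two parallel copies of a surface. For spheres the answer is due to Eliashberg \cite{El}, and for tori to Giroux \cite{Gi2} and Honda \cite{Ho1}. Honda also gave an algorithm for handlebodies \cite{Ho3}. Closed formulas are known for solid tori \cite{LZ}, and K\'alm\'an and Mathews counted the tight structures on certain handlebodies by the hypertrees of a plane bipartite graph \cite{KM}.

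For a closed surface of genus $g\ge2$ we know of two earlier classifications. Honda, Kazez and Mati\'c \cite{HKM3} treated the extremal case in which each boundary component carries two parallel copies of a nonseparating curve $\gamma_i$. They found five tight structures if $\gamma_0=\gamma_1$ and four otherwise. Cofer \cite{Co} treated $g=2$ with the same separating curve on both boundary components. She found exactly one tight structure besides the product, and did not decide whether it is universally tight.

In this paper $\Sigma$ is a closed, connected, oriented surface of genus $g\ge 2$ and $M=\Sigma\times I$. For $i=0,1$ we fix a nonempty dividing set $\Gamma_i$ on $\Sigma\times\{i\}$ with no contractible component. Let $s_i\colon\Sigma\setminus\Gamma_i\to\{+,-\}$ record its signs, with both boundary components oriented as $\Sigma$. We draw $\Gamma_0$ and $\Gamma_1$ transversely on $\Sigma$. A \emph{region} is a component of $\Sigma\setminus(\Gamma_0\cup\Gamma_1)$, and its \emph{corners} are its quadrants at the crossings $\Gamma_0\cap\Gamma_1$. A region is \emph{concordant} if $s_0=s_1$ on it and \emph{discordant} otherwise. A discordant region is called positive or negative according to $s_1$.

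At each crossing two opposite quadrants are concordant. The other two are discordant, one positive and one negative. Let $G$ be the bipartite graph whose vertices are the discordant disks, with one edge for each crossing at which both discordant quadrants belong to disks. Write $\PM(G)$ for its number of perfect matchings (the empty graph has one), and $C_n=\frac1{n+1}\binom{2n}{n}$ for the Catalan numbers.

Our method is to show that concordant regions of negative Euler characteristic can be deleted without changing the classification. As in \cite{HKM3,Co}, we cut along vertical annuli and use bypasses to remove closed dividing curves. We choose the annuli inside the concordant regions, where a single reduction argument covers all cases. This gives an upper bound. Passing to covers in order to reglue is an idea of Colin \cite{Col}, also used in \cite{HKM2,Co}. We combine it with a count: in suitable covers the upper bound is already known to be attained, so regluing can neither destroy tightness nor identify two structures. That product regions can be ignored is familiar in sutured Floer theory \cite{Ju,KrM}, but we use no Floer homology.

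\begin{thm}[Main Theorem]\label{main}
Suppose that every concordant region with a corner has negative Euler characteristic.
\begin{enumerate}
\item If some discordant region has negative Euler characteristic, then there is no tight contact structure on $M$ with these dividing sets.
\item Otherwise, sort the discordant annuli by the isotopy classes of their cores, and let $k_1,\dots,k_m$ be the sizes of the classes. Up to isotopy rel boundary there are exactly
\[
\PM(G)\,\prod_{j=1}^m C_{k_j+1}
\]
tight contact structures on $M$ with these dividing sets. All of them are universally tight.
\end{enumerate}
\end{thm}

The hypothesis holds trivially when $\Gamma_0$ and $\Gamma_1$ are disjoint. If $\Gamma_1$ is a push-off of $\Gamma_0$ with the same signs, the discordant regions are the thin annuli between each curve and its push-off. This gives the following statement.

\begin{cor}\label{equal}
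Suppose both boundary components carry the same signed dividing set, whose curves fall into isotopy classes of sizes $k_1,\dots,k_m$. Then there are exactly $\prod_j C_{k_j+1}$ tight contact structures, all universally tight. In particular, for any essential separating curve on a surface of any genus $g\geq2$, there is exactly one non-product tight structure, and it is universally tight.
\end{cor}

Cofer's count is the case $C_2=2$ with $g=2$. The counts of \cite{HKM3} for equal and for disjoint curves are $C_3=5$ and $C_2C_2=4$.

Theorem \ref{main} does not cover all pairs of dividing sets. For example, it excludes pairs that fill $\Sigma$, and the formula can fail without the hypothesis. In the last section we discuss these remaining pairs, and we show that counting tight structures on thickened surfaces is $\#\mathrm P$-hard.

\section{Background and tools}

\subsection{Convex surfaces}

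A \emph{sutured manifold} $(M,\Gamma)$ is a compact, oriented, irreducible 3-manifold, with no closed component, together with a multicurve $\Gamma$ that meets every boundary component and splits $\partial M$ into $R_+$ and $R_-$. We fix a characteristic foliation divided by $\Gamma$ and write $\T(M)$ for the set of tight contact structures inducing it, up to isotopy rel boundary. This set does not depend on the foliation \cite{Gi1,Ho1}. For $\Sigma\times I$ we have
\[
R_+=\bigl(\{s_1=+\}\times\{1\}\bigr)\cup\bigl(\{s_0=-\}\times\{0\}\bigr).
\]

We use the following standard facts \cite{El,Gi1,Ho1,HKM2}.
\begin{enumerate}
\item[(C1)] A surface whose boundary is Legendrian with nonpositive twisting can be perturbed rel boundary to be convex. The twisting of a Legendrian curve on a convex surface is $-\frac12$ times its number of intersections with the dividing set.
\item[(C2)] (Legendrian realization.) A multicurve on a convex surface, transverse to the dividing set, can be made Legendrian provided that every component of its complement meets the dividing set.
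\item[(C3)] In a tight manifold a convex sphere has a connected dividing set, and no other convex surface has a contractible closed dividing curve. A ball with one suture has a unique tight structure.
\item[(C4)] (Edge rounding.) Let $S$ be properly embedded and convex, with Legendrian boundary. The endpoints of its dividing set $\Gamma_S$ alternate with the points of $\Gamma\cap\partial S$. In the cut-open manifold, each endpoint is joined to the next point of $\Gamma$ on one copy of $S$, and to the previous point on the other copy.
\item[(C5)] (Folding.) Given a nonseparating curve in a closed convex surface, disjoint from the dividing set, there is an isotopy of the surface, supported near the curve, which creates two dividing curves parallel to it.
\end{enumerate}

\subsection{Bypasses}

An \emph{attaching arc} is an embedded arc $\delta$ in a convex surface that meets the dividing set transversely in three points $p_1,p_2,p_3$, where $p_1$ and $p_3$ are its endpoints. Pushing the surface across a bypass along $\delta$ reconnects the three strands \cite{Ho1}. On one side of $\delta$ the strands through $p_1$ and $p_2$ are joined. On the other side those through $p_2$ and $p_3$ are joined. The two remaining ends are joined to each other.

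We call the first side the \emph{closing side} of the oriented arc $\delta$. For bypasses inside $M$ along arcs in $\partial M$, it is the same side (left or right) for every arc. The existence of a bypass depends only on the isotopy class of $\delta$ through attaching arcs.

Let $D\subset M$ be a properly embedded convex disk with at least two dividing arcs. An outermost dividing arc cuts off exactly one point of $\Gamma\cap\partial D$. There is then a bypass along the subarc of $\partial D$ that has this point as $p_2$ \cite{Ho1}.

We also need the bypass rotation lemma of Honda, Kazez and Mati\'c \cite[Lemma 5.1]{HKM4}, in the following form.

\begin{lem}\label{rotation}
Let $\delta,\delta'\subset\partial M$ be disjoint attaching arcs, where $M$ is tight. Suppose that the segments $p_1p_2$ and $p_1'p_2'$, together with arcs of $\Gamma$ from $p_1$ to $p_1'$ and from $p_2$ to $p_2'$, bound a rectangle on the closing side of $\delta$. Suppose that the interior of the rectangle misses $\Gamma\cup\delta\cup\delta'$ and that its sides contain neither $p_3$ nor $p_3'$. If $M$ contains a bypass along $\delta$, then it contains one along $\delta'$.
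\end{lem}

Indeed, after the move along $\delta$ the rectangle becomes a bigon on the non-closing side of $\delta'$. So $\delta'$ becomes a trivial attaching arc, and trivial bypasses always exist \cite{Ho3}.

\subsection{Decomposing along disks}

The next lemma is a special case of Honda's gluing theorem \cite{Ho3}. We recall the argument.

\begin{lem}\label{disks}
Let $D$ be a union of disjoint properly embedded disks in $(M,\Gamma)$, each meeting $\Gamma$ in two or four points. Then gluing is a bijection
\[
\coprod_\sigma\T(M\cut D,\Gamma_\sigma)\longrightarrow\T(M),
\]
where $\sigma$ runs over the dividing sets on $D$ without closed curves and $\Gamma_\sigma$ is obtained by edge rounding.
\end{lem}

\begin{proof}
It suffices to treat one disk. Every tight structure arises by gluing, by (C1)--(C3). Two convex disks that are isotopic rel boundary differ by a sequence of bypass attachments \cite{Ho3}. If $M\cut D$ is tight, a bypass attachment to $D$ creates no closed curve. It preserves $\chi(R_+)-\chi(R_-)$ on $D$, and this number determines a dividing set with at most two arcs. The bypass is therefore trivial, and it changes neither $\sigma$ nor the class on $M\cut D$. This proves injectivity. It also proves that the glued structure is tight, because $D$ could be isotoped off any overtwisted disk.
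\end{proof}

\begin{lem}[\cite{Ho2}; see also \cite{LZ}]\label{torus}
A solid torus with $2n$ parallel longitudinal sutures has exactly $C_n$ tight structures. They are $S^1$-invariant, and correspond to the crossingless chord diagrams with $n$ chords on a meridian disk.
\end{lem}

In particular, the pull-back of such a structure to a finite cover is the tight structure with the same chord diagram.

A \emph{product piece} in $(M,\Gamma)$ is an embedded copy of $F\times I$ with the following properties. The surface $F$ is compact and connected, with nonempty boundary. The piece meets $\partial M$ exactly in $F\times\partial I$ and misses $\Gamma$. One of its ends lies in $R_+$ and the other in $R_-$. \emph{Removing} the piece gives a sutured manifold $N$ with sutures $\Gamma\cup(\partial F\times\{\frac12\})$. A component $b$ of $\partial F$ is \emph{free} if $b\times I$ is parallel to an annular neighborhood of a suture.

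\begin{lem}\label{free}
If $F$ has a free boundary component, then cutting along disks gives a bijection $\T(M)\cong\T(N)$.
\end{lem}

\begin{proof}
Let $b$ be free. The component of $N$ next to $b\times I$ is a solid torus with two longitudinal sutures. It has one tight structure, so we may absorb it into the product piece and assume $b\times I\subset\partial M$. Choose disjoint arcs with endpoints on $b$ that cut $F$ into disks and collars of the other boundary curves. The vertical disks over these arcs meet $\Gamma$ twice each. They cut $M$ into a copy of the rest of $N$ and some balls with one suture. Now apply Lemma \ref{disks} and (C3).
\end{proof}

\section{Potentially tight contact structures on $\Sigma\times I$}

In this section we obtain the upper bound. We first work in an arbitrary sutured manifold $(M,\Gamma)$ with a product piece $F\times I$.

\subsection{Choosing an annulus}

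Let $c$ be a simple closed curve in the interior of $F$ that is not null-homotopic in $M$. Put $A=c\times I$ and name its two sides \emph{left} and \emph{right}. We call $c\times\{1\}$ the \emph{top} of $A$ and $c\times\{0\}$ its \emph{bottom}.

Choose finitely many disjoint \emph{finger arcs} in $\partial M$ that run from $\Gamma$ to $\partial A$ and otherwise miss $\Gamma\cup\partial A$. We require that each component of $\partial A$ receives at least one of them, that those ending on the top arrive from the left, and that those ending on the bottom arrive from the right.

Let $U$ be the component of $\partial M\setminus(\Gamma\cup\partial A)$ on the left of the top. We say that $A$, with its finger arcs, is \emph{prepared} if the following holds.
\begin{enumerate}
\item[$(*)$] There is an arc $\alpha\subset F$ that meets $c$ only at its two endpoints, both times from the left, such that every component of $U\setminus(\alpha\times\{1\})$ borders either $\Gamma$ or the right side of the top of $A$.
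\end{enumerate}
Condition $(*)$ is automatic if the component of $F\setminus c$ on the left has positive genus, since we can then take $\alpha$ nonseparating.

Call a component $b$ of $\partial F$ \emph{upper} if $b\times\{1\}$ can be joined to $\Gamma$ by an arc in $\partial M$ that avoids the interior of $F\times\partial I$. Define \emph{lower} in the same way with $b\times\{0\}$. Every component of $R_\pm$ borders $\Gamma$, so both kinds exist.

\begin{lem}\label{exist}
Suppose that either
\begin{enumerate}
\item[(a)] $F$ has positive genus, or
\item[(b)] $F$ is planar, $\chi(F)<0$, and each component of $\partial F$ is upper or lower and is not null-homotopic in $M$.
\end{enumerate}
Then, possibly after reversing $I$, there is a prepared annulus $c\times I$ such that the component of $F\setminus c$ on the left has negative Euler characteristic. In case (a), $c$ is nonseparating in $F$.
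\end{lem}

\begin{proof}
(a) Take $c$ nonseparating. It meets a dual vertical annulus once, so it is not null-homotopic in $M$. Finger arcs exist because $F\setminus c$ is connected. Cut $F$ along $c$, join the left copy of $c$ to the right copy by an arc $e$, and let $\alpha$ be the frontier of a regular neighborhood of the union of $e$ and the right copy. On one side of $\alpha$ lies the right copy of $c$. On the other side lies all of $\partial F$, including an upper component. Hence $(*)$ holds.

(b) There are at least three boundary components, so after reversing $I$ if necessary at least two are upper. We can then find distinct components $b,b',b''$ with $b$ lower and $b',b''$ upper: take $b$ not upper if this is possible, and take any lower $b$ otherwise. Let $c$ be parallel to $b$, with $b$ on its right. Bring one finger arc to the bottom through $b$ and one to the top through $b'$. Any arc $\alpha$ separating $b'$ from $b''$ satisfies $(*)$.
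\end{proof}

\subsection{Reducing the dividing set}

Let $A$ be prepared. Push $\Gamma$ along each finger arc until it crosses $\partial A$. This produces a thin \emph{finger}, whose \emph{tip} protrudes on the far side of $A$. Make $\partial A$ Legendrian.

A boundary circle of $A$ with $k$ fingers is cut by $\Gamma$ into $k$ finger intervals and $k$ gaps. If $A$ is convex, then $\Gamma_A$ has one endpoint in each of these. Call a dividing arc \emph{short} if it is parallel to a segment of $\partial A$ between consecutive endpoints. There are two ways to join the $2k$ endpoints by short arcs.

By (C4), after cutting and rounding, the short arcs run parallel to the finger intervals on one copy of $A$ and to the gaps on the other. In one pattern they close up with the tips into contractible curves, which (C3) forbids in a tight manifold. In the other pattern they join the tips into a single curve parallel to $c$, while on the opposite copy of $A$ each of them caps off a finger.

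Let $\sigma_n$ be the dividing set on $A$ that has this second pattern at both ends, together with $n$ closed curves parallel to $c$. Let $M_n$ be the result of cutting along $(A,\sigma_n)$. Once the capped fingers are retracted, the sutures of $M_n$ are $\Gamma$ and $n+1$ curves parallel to $c$ on each copy of $A$. The two ends of $A$ lie in regions of opposite sign, so $n$ is even.

\begin{lem}\label{first}
For any tight structure on $M$, the annulus $A$ is isotopic rel boundary to a convex annulus with dividing set $\sigma_n$ for some $n$.
\end{lem}

\begin{proof}
Let $S$ be a parallel copy of $\partial M$ in an invariant collar. Let $E\subset S$ be a thin annulus containing the top tips, bounded by the copy of $c\times\{1\}$ and a parallel curve $c'$ on its right that misses the dividing set.

If $c'$ bounds a subsurface of $S$ that misses the dividing set, then that subsurface is not a disk, and we fold along a nonseparating curve in it. After this, (C2) makes $c'$ Legendrian with twisting zero, keeping the copy of $c\times\{1\}$ fixed.

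Join $c\times\{1\}$ to its copy in $S$ by the invariant annulus in the collar, whose dividing arcs all run from one end to the other. Continue along $E$ and round the corner. We obtain a convex annulus from the top of $A$ to $c'$ whose dividing set consists of short arcs. Do the same at the bottom.

Prolong these two annuli slightly past their curves of twisting zero, and extend them to an annulus isotopic to $A$. Make it convex by a perturbation away from the two end pieces. The part between the two curves of twisting zero contains no dividing arcs. By (C3) its closed dividing curves are parallel to $c$, and the short arcs have the pattern of $\sigma_n$.
\end{proof}

\begin{lem}\label{reduce}
In a tight structure on $M$, a convex annulus $A$ with dividing set $\sigma_n$, $n\ge2$, can be isotoped rel boundary to one with dividing set $\sigma_{n-2}$.
\end{lem}

\begin{proof}
Let $L_1,\dots,L_{n+1}$ be the sutures on the left copy of $A$ in $M_n$, from top to bottom. Thus $L_1,\dots,L_n$ are the closed curves of $\sigma_n$, and $L_{n+1}$ consists of the bottom tips and the bottom short arcs. Let $\tau$ be one of the top short arcs.

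It suffices to find a bypass in $M_n$ along an arc in $A$ that meets three consecutive members of the list $\tau,L_1,\dots,L_{n+1}$. Pushing $A$ across such a bypass merges three dividing curves into one. This deletes two closed curves and preserves the isotopy classes of the short arcs.

Retract the fingers and consider the disk $D=\alpha\times I$ in $M_n$, with $\alpha$ as in $(*)$. Its boundary meets the sutures in the $2(n+1)$ points where its two vertical sides cross $L_1,\dots,L_{n+1}$. Make $D$ convex with Legendrian boundary. It has at least two outermost dividing arcs, and the points that they cut off are not adjacent on $\partial D$. The two points on $L_{n+1}$ are adjacent. Hence some outermost arc cuts off a point of $L_i$ with $i\le n$.

If $i\ge2$, we get a bypass along a vertical segment meeting $L_{i-1},L_i,L_{i+1}$. This segment can be slid into $A$, and we are done.

Suppose $i=1$. We get a bypass along an arc $\delta$ that starts on $L_2$, crosses $L_1$, and follows $\alpha\times\{1\}$ back to $L_1$. Identify $U$ with the region of $\partial M_n$ just above $L_1$; it does not border $L_2$. Consider embedded arcs in $U$ that run from $L_1$ to a different suture. Each of them extends across the annulus between $L_1$ and $L_2$ to an attaching arc starting on $L_2$. Call the arc \emph{good} if there is a bypass along this extension. We show that all these arcs are good.

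First, a good arc exists. By $(*)$ there is an arc in $U$ that starts on $L_1$ immediately next to $\delta$ on its closing side, misses $\delta$, and ends on a different suture. It is good by Lemma \ref{rotation}.

Second, if $\beta$ is good and $\beta'$ is disjoint from $\beta$, then $\beta'$ is good. Indeed, their extensions cut the annulus between $L_1$ and $L_2$ into two rectangles. One of these lies on the closing side of the extension of $\beta$. Neither contains the far endpoint of $\beta$ or of $\beta'$. So Lemma \ref{rotation} applies.

Third, suppose that $\beta$ is good and meets $\beta'$ transversely. Follow $\beta$ as far as the intersection point that comes last along $\beta'$, and then follow $\beta'$ to its end. A push-off of this arc is disjoint from $\beta$, hence good, and it meets $\beta'$ fewer times than $\beta$ does. By induction $\beta'$ is good.

In particular, a segment in $A$ from $L_1$ to $\tau$ is good. Its extension meets $L_2,L_1,\tau$, as required.
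\end{proof}

From now on $M\cut A$ means $M_0$. Gluing along $(A,\sigma_0)$ defines a map $\Phi_A$ from $\T(M\cut A)$ to the set of isotopy classes of contact structures on $M$. We do not yet know that its values are tight.

\begin{prop}\label{onto}
If $A$ is prepared, then the image of $\Phi_A$ contains $\T(M)$. Moreover, if $N$ is obtained by removing $F\times I$, then cutting along disks gives $\T(M\cut A)\cong\T(N)$.
\end{prop}

\begin{proof}
The first statement follows from Lemmas \ref{first} and \ref{reduce} and Giroux flexibility. In $M\cut A$ each copy of $A$ carries one suture. Hence each component of $F\setminus c$ gives a product piece with a free boundary curve, and Lemma \ref{free} gives the second statement.
\end{proof}

\subsection{The complement of the concordant regions}

We return to $M=\Sigma\times I$. The \emph{core} of a region is the compact surface obtained by deleting an open collar of its frontier. If a region is not a disk, then the boundary curves of its core are essential in $\Sigma$. Indeed, a disk bounded by such a curve could not meet $\Gamma_0\cup\Gamma_1$ without containing a whole dividing curve.

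\begin{proof}[Proof of Theorem \ref{main}(1)]
An irreducible sutured manifold that carries a tight contact structure is taut \cite[Theorem 6.1]{HKM1}. In particular, $R_+$ and $R_-$ minimize the Thurston norm in their homology classes rel $\Gamma$.

Let $Q$ be the core of a discordant region with $\chi(Q)<0$, say a positive one. Then $Q\times\partial I\subset R_+$. Replacing $Q\times\partial I$ by $\partial Q\times I$ gives a homologous surface with the same boundary and with Euler characteristic $\chi(R_+)-2\chi(Q)>\chi(R_+)$. Neither surface has a disk or sphere component, since the sutures and the curves of $\partial Q$ are essential. So $R_+$ is not norm minimizing. For a negative region use $R_-$.
\end{proof}

Assume from now on the hypotheses of Theorem \ref{main}(2), so that every discordant region is a disk or an annulus. Let $W_1,\dots,W_r$ be the cores of the concordant regions of negative Euler characteristic. There is at least one. If there is a crossing, this follows from the hypothesis; if not, it follows from $\chi(\Sigma)<0$. Each $W_i\times I$ is a product piece. Let $N$ be the result of removing all of them.

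\begin{lem}\label{count}
The set $\T(N)$ has $\PM(G)\prod_jC_{k_j+1}$ elements. For any finite cover $\tilde\Sigma\to\Sigma$, the preimage $\tilde N$ of $N$ has finitely many tight structures, and pull-back defines an injection $\T(N)\to\T(\tilde N)$.
\end{lem}

\begin{proof}
We have $N=Y\times I$, where $Y$ is the closure of $\Sigma\setminus\bigcup W_i$. At a crossing $x$ both concordant quadrants belong to regions whose cores were removed. So there is a properly embedded arc in $Y$ that passes through $x$ from one of these quadrants to the other. The vertical disk $D_x$ over this arc meets the sutures four times, once on each side. We apply Lemma \ref{disks} to all the $D_x$.

The arcs cut $Y$ into pieces of two kinds. Each discordant disk gives a disk. Every other piece is a chain of discordant annuli separated by concordant annuli without corners. A chain cannot close up, as $\Sigma$ is not a torus, so it is an annulus. We call it a \emph{band}.

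The bands correspond to the isotopy classes in the theorem. Indeed, suppose the central curves of two discordant annuli cobound an annulus $Z$. Every concordant region meeting $Z$ lies in $Z$, so it is a disk or an annulus, and by hypothesis has no corners. Thus $Z$ contains no crossing, and the two annuli lie in one band.

Over a positive discordant region, both the top and the bottom of $N$ belong to $R_+$. Along each side of the region runs a strip of $R_-$, bounded by that side (in $\Gamma_i\times\{i\}$) and by a segment of $\partial Y\times\{\frac12\}$. At a corner $x$, two consecutive strips end on the two negative arcs of $\partial D_x$. For a negative region the picture is the same with the signs exchanged.

There are two possible dividing sets on $D_x$. By (C4), after rounding, the dividing arcs are parallel to the negative arcs of $\partial D_x$ on one copy of $D_x$ and to the positive arcs on the other. The strips on the two sides of $D_x$ also have opposite signs. Therefore one dividing set caps off the strips on both sides of $D_x$, and the other joins the two strips on both sides. We call $x$ \emph{closed} in the first case and \emph{open} in the second.

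Now follow a boundary circle of a discordant region that has corners. If all of them are open, the strips form an annulus and give two sutures parallel to the circle. If $q\ge1$ of them are closed, the strips form $q$ disks and give $q$ contractible sutures. By (C3), the ball over a discordant disk admits a tight structure exactly when one of its corners is closed and the rest are open, and this structure is unique. Also by (C3), the solid torus over a band admits none unless all its corners are open. So the closed crossings must form a perfect matching of $G$, and every perfect matching is allowed.

Finally, consider a band with $k$ discordant annuli and all corners open. Each of its two ends contributes two longitudinal sutures, whether or not it has corners. Each of the $2(k-1)$ dividing curves in between contributes one. There are $2k+2$ sutures in all, so Lemma \ref{torus} gives $C_{k+1}$ tight structures. This proves the formula.

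The lifted dividing sets satisfy the same hypotheses, so the same description applies to $\T(\tilde N)$. Under pull-back the closed crossings are the lifts of the closed crossings, and each solid torus inherits the chord diagram of its image. These data describe a tight structure on $\tilde N$, and they determine the original matching and diagrams.
\end{proof}

\section{Gluing}

It remains to show that the structures counted in Lemma \ref{count} glue up to distinct tight structures on $M$. We first treat product pieces of positive genus, and then reduce to that case by a finite cover.

\subsection{Cyclic covers}

\begin{thm}\label{genus}
Let $F\times I$ be a product piece in a sutured manifold $(M,\Gamma)$, where $F$ has positive genus, and let $N$ be obtained by removing it. If $\T(N)$ is finite, then $\T(M)\cong\T(N)$.
\end{thm}

\begin{proof}
Let $t=|\T(N)|$. By Lemma \ref{exist} there is a prepared annulus $A=c\times I$ with $c$ nonseparating in $F$. Put $M'=M\cut A$. By Proposition \ref{onto}, $|\T(M')|=t$, and it suffices to prove that $\Phi_A$ is injective and has tight values.

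Let $\hat M$ be the infinite cyclic cover dual to $A$. The lifts of $A$ cut it into copies $M'_i$ of $M'$, numbered so that each lift has some $M'_i$ on its left and $M'_{i+1}$ on its right. For $j\le k$ let $X_{j,k}=M'_j\cup\dots\cup M'_k$. We regard it as a sutured manifold, cut out along two lifts of $(A,\sigma_0)$. Write $\ell=k-j+1$.

\smallskip\noindent\emph{Claim. Gluing along the lifts of $(A,\sigma_0)$ is a bijection $\T(M')^{\ell}\to\T(X_{j,k})$.}
\smallskip

The $\ell$ copies of $F\setminus c$ join up to form one product piece in $X_{j,k}$, with a free boundary curve at each end. Removing it leaves $\ell$ copies of $N$ and two solid tori with two longitudinal sutures. By Lemma \ref{free}, $|\T(X_{j,k})|=t^\ell$.

The lift of $A$ between $M'_j$ and $M'_{j+1}$ is prepared in $X_{j,k}$. To see this, use the lift of $\alpha$ to $M'_j$, and note that a suture now takes the place of the right side of $c$ in $(*)$. By Proposition \ref{onto} and induction on $\ell$, every tight structure on $X_{j,k}$ is glued from an element of $\T(M')^\ell$. So the gluing map has a domain with $t^\ell$ elements, and its image contains the $t^\ell$ tight classes. The claim follows.

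\smallskip
Let $\xi$ represent $\Phi_A(\zeta)$ and let $\hat\xi$ be its pull-back to $\hat M$. The restriction of $\hat\xi$ to $X_{-K,K}$ is glued from $(\zeta,\dots,\zeta)$, so it is tight for every $K$. An overtwisted disk for $\xi$ would lift to one of these manifolds. Hence $\xi$ is tight.

Now let $\xi'$ represent $\Phi_A(\zeta')$, and suppose $\phi_1^*\xi=\xi'$ for an isotopy $\phi_s$ rel boundary. Lift the isotopy to $\hat M$ and cut off its generating vector field. This gives a compactly supported isotopy $\psi_s$, rel boundary, that agrees with the lift near $M'_0$. Choose $K$ so that its support lies in $X_{-K,K}$, away from the two end annuli.

On $X_{-K,K}$ the structure $\eta=\psi_1^*\hat\xi$ is tight and isotopic to the one glued from $(\zeta,\dots,\zeta)$. Near $M'_0$ it equals the pull-back of $\xi'$. In particular, the two lifts of $A$ bounding $M'_0$ are convex for $\eta$, with dividing set $\sigma_0$. Apply the claim to the restrictions of $\eta$ to $X_{-K,-1}$ and $X_{1,K}$. We find that $\eta$ is glued from a tuple whose middle entry is $\zeta'$. By the claim for $X_{-K,K}$, we get $\zeta'=\zeta$.
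\end{proof}

\subsection{Finite covers and the classification}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Every boundary curve of $W_i$ is essential and runs alongside part of $\Gamma_0$ or $\Gamma_1$, so it is upper or lower. This remains true after cutting along annuli in the other product pieces. Starting from $M^0=M$, we can therefore use Lemma \ref{exist} to choose a prepared annulus $A_i=c_i\times I\subset W_i\times I$ in $M^{i-1}$, and put $M^i=M^{i-1}\cut A_i$.

Let $\Phi$ be the composite gluing map from $\T(M^r)$ to isotopy classes of contact structures on $M$. By Proposition \ref{onto} its image contains $\T(M)$. Cutting along the disks of Lemma \ref{free} gives $\T(M^r)\cong\T(N)$. In view of Lemma \ref{count}, it suffices to show that $\Phi$ is injective and that its values are universally tight.

Since $\pi_1(\Sigma)$ is residually finite, there is a finite regular cover $p\colon\tilde\Sigma\to\Sigma$ in whose deck group every $c_i$ and every boundary curve of every $W_i$ has order at least $3$. We mark preimages with a tilde.

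Let $P_i$ be the component of $W_i\setminus c_i$ on the left of $c_i$. Then every component of $\tilde P_i$ has positive genus. This is clear if $P_i$ has positive genus. Otherwise $P_i$ is planar with $q\ge3$ boundary curves. A component of $\tilde P_i$ of degree $d$ has at most $qd/3$ boundary curves, so its genus $h$ satisfies
\[
2-2h\le d(2-q)+\frac{qd}{3}=d\Bigl(2-\frac{2q}{3}\Bigr)\le0 .
\]
It follows that every component of $\tilde W_i$ has positive genus as well.

We now compare two ways of decomposing $\tilde M$. First remove the components of the $\tilde W_i\times I$ one at a time. The last manifold is $\tilde N$, and $\T(\tilde N)$ is finite. Applying Theorem \ref{genus} repeatedly, starting from the last step, we obtain
\[
|\T(\tilde M)|=|\T(\tilde N)| .
\]

Second, cut $\tilde M$ along the components of $\tilde A_1$, then along those of $\tilde A_2$, and so on, using the lifted finger arcs. Each annulus is prepared when its turn comes, because the surface on its left has positive genus. The lifted dividing set on it is $\sigma_0$ for these fingers. By Proposition \ref{onto}, the image of the lifted gluing map $\tilde\Phi$, defined on $\T(\tilde M^r)$, contains $\T(\tilde M)$.

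The disks that identify $\T(M^r)$ with $\T(N)$ lift to disks meeting the sutures twice. These identify $\T(\tilde M^r)$ with $\T(\tilde N)$, compatibly with pull-back. Thus $\T(\tilde M^r)$ and $\T(\tilde M)$ are finite sets of the same size, and $\tilde\Phi$ must be a bijection between them.

By construction,
\[
p^*\Phi(\zeta)=\tilde\Phi(p^*\zeta)\qquad\text{for all }\zeta\in\T(M^r).
\]
By Lemma \ref{count}, $p^*$ maps $\T(M^r)$ injectively into $\T(\tilde M^r)$. So the structures $p^*\Phi(\zeta)$ are tight and pairwise non-isotopic. The same then holds for the structures $\Phi(\zeta)$.

Finally, the argument applies to every finite regular cover that factors through $p$. By residual finiteness, an overtwisted disk in the universal cover would project to an embedded overtwisted disk in one of these covers. Hence every $\Phi(\zeta)$ is universally tight.
\end{proof}

\section{The complexity of the count, and the remaining boundary conditions}

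The factor $\PM(G)$ has no counterpart in \cite{HKM3,Co}. It shows that, when the genus is allowed to vary, no efficiently computable formula for the number of tight structures should be expected.

\begin{thm}\label{hard}
Let $B$ be a connected bipartite graph with $n\geq1$ vertices in each class. One can construct in polynomial time a closed surface $\Sigma$ and dividing sets $\Gamma_0,\Gamma_1$ for which $\Sigma\times I$ has exactly $2^n\PM(B)$ tight contact structures. Consequently, counting tight contact structures on thickened surfaces is $\#\mathrm P$-hard.
\end{thm}

\begin{proof}
For each vertex of degree $d$ take an oriented $2d$-gon, with sides labelled $0$ and $1$ alternately. Read counterclockwise, it has $d$ corners of type $01$ and $d$ of type $10$.

For each edge of $B$ make two crossings. In the first, the opposite quadrants are corners of type $01$ of the two corresponding polygons. In the second they are corners of type $10$. Use every corner once. Sides with the same label continue one another through the crossings, and so form multicurves $\Gamma_0$ and $\Gamma_1$. Thicken the union of the polygons to an oriented surface, and cap each boundary circle with a one-holed torus to obtain $\Sigma$.

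Put $(s_0,s_1)=(-,+)$ on the polygons of one class and $(+,-)$ on those of the other. These values extend along each side and around each crossing so that $s_i$ changes exactly across $\Gamma_i$. The polygons are the discordant regions, and every concordant region has genus one. Each dividing curve has a concordant region on both of its sides, so it is essential, and $\Sigma$ has genus at least two.

The graph $G$ is $B$ with every edge doubled, so Theorem \ref{main} gives $\PM(G)=2^n\PM(B)$ tight structures. Counting perfect matchings in bipartite graphs is $\#\mathrm P$-hard \cite{Va}, and this problem reduces at once to connected graphs.
\end{proof}

Our methods also give a finite classification for some pairs outside the hypothesis of Theorem \ref{main}.

\begin{cor}
Suppose that some concordant region has positive genus, with no assumption on the other regions. Then $\T(\Sigma\times I)$ is in bijection with the set of tight structures on an explicit union of sutured handlebodies, and can be computed by a finite algorithm.
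\end{cor}

\begin{proof}
Removing the product piece over the core of this region leaves a union $N$ of handlebodies. By \cite{Ho3}, $\T(N)$ is finite and computable. Apply Theorem \ref{genus}.
\end{proof}

The hypothesis of Theorem \ref{main} cannot simply be dropped. Let $\gamma_0$ and $\gamma_1$ be nonseparating curves that meet minimally in two points. Let $\Gamma_i$ consist of two parallel copies of $\gamma_i$, with the annulus between them negative. Then $G$ is $K_{2,2}$ with doubled edges, so $\PM(G)=8$, whereas there are only four tight structures \cite{HKM3}. In this example the two small squares at the points of $\gamma_0\cap\gamma_1$ are concordant disks. The general classification in the presence of concordant disks or annuli with corners remains open.

\begin{thebibliography}{99}

\bibitem{Co} T.~Cofer, \emph{A class of tight contact structures on $\Sigma_2\times I$}, Algebr. Geom. Topol. 4 (2004), 961--1011.

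\bibitem{Col} V.~Colin, \emph{Recollement de vari\'et\'es de contact tendues}, Bull. Soc. Math. France 127 (1999), 43--69.

\bibitem{El} Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem{Gi1} E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991), 637--677.

\bibitem{Gi2} E.~Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000), 615--689.

\bibitem{Ho1} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000), 309--368.

\bibitem{Ho2} K.~Honda, \emph{On the classification of tight contact structures II}, J. Differential Geom. 55 (2000), 83--143.

\bibitem{Ho3} K.~Honda, \emph{Gluing tight contact structures}, Duke Math. J. 115 (2002), 435--478.

\bibitem{HKM1} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Tight contact structures and taut foliations}, Geom. Topol. 4 (2000), 219--242.

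\bibitem{HKM2} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Convex decomposition theory}, Int. Math. Res. Not. (2002), 55--88.

\bibitem{HKM3} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Tight contact structures on hyperbolic 3-manifolds which fiber over the circle}, J. Differential Geom. 64 (2003), 305--358.

\bibitem{HKM4} K.~Honda, W.~Kazez and G.~Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007), 427--449; arXiv:math/0510639.

\bibitem{Ju} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. 12 (2008), 299--350.

\bibitem{KM} T.~K\'alm\'an and D.~Mathews, \emph{Tight contact structures on Seifert surface complements}, arXiv:1709.10304.

\bibitem{KrM} P.~Kronheimer and T.~Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. 84 (2010), 301--364.

\bibitem{LZ} Z.~Li and J.~Zhang, \emph{Classification of tight contact structures on a solid torus}, arXiv:2006.16461.

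\bibitem{Va} L.~Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. 8 (1979), 189--201.

\end{thebibliography}

\end{document}
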